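# A short proof of Zhang's weak approximation theorems over two-dimensional geometric global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang described the closure of the rational points on connected linear groups, and on homogeneous spaces with connected or abelian stabilizers, over fields such as $\mathbb C((t))(x)$ and $\mathbb C((x,y))$. We deduce both theorems directly from the known results on tori and simply connected groups. A single cocycle computation produces rational points and approximates local points at the same time. No rational point is assumed to exist.

## 1. Introduction

Let $K$ be a field of one of the following types, with the indicated set of places $\Omega$.

* **(a)** $K$ is the function field of a smooth projective curve over $\mathbb C((t))$, and $\Omega$ is the set of closed points of the curve.
* **(b)** $K$ is the fraction field of a two-dimensional excellent henselian local domain with algebraically closed residue field of characteristic $0$, and $\Omega$ is the set of height-one primes of its normalization.

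For a $K$-variety $X$, let $\overline{X(K)}$ be the closure of $X(K)$ in $X(K_\Omega)=\prod_{v\in\Omega}X(K_v)$. Put
$$\operatorname{Br}_aX=\ker(\operatorname{Br}X\to\operatorname{Br}X_{\bar K})/\operatorname{im}\operatorname{Br}K .$$
Let $B(X)$, respectively $B_\omega(X)$, be the subgroup of classes that vanish in $\operatorname{Br}_aX_{K_v}$ for all, respectively almost all, $v$. Let $X(K_\Omega)^{B}$ and $X(K_\Omega)^{B_\omega}$ be the sets orthogonal to these groups under the Brauer–Manin pairing. Since $K$ contains all roots of unity, we ignore Tate twists and write $A^D=\operatorname{Hom}(A,\mathbb Q/\mathbb Z)$.

For a linear group $H$, let $H^{u}$ be its unipotent radical, $H^{ss}$ the derived group of $H^\circ/H^u$, and $H^{ssu}$ the preimage of $H^{ss}$ in $H^\circ$. Thus $H^{ssu}$ is connected and has no nontrivial characters, and $H^\circ/H^{ssu}$ is a torus.

**Theorem A** ([Z, Theorem 1.3]). *Let $G$ be a connected linear $K$-group with $G^{ss}$ simply connected. Let $Z$ be a homogeneous space of $G$ with geometric stabilizer $H$ such that $H/H^{ssu}$ is commutative. Then*
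$$\overline{Z(K)}=\bigcap_{f:W\to Z}f\bigl(W(K_\Omega)^{B_\omega}\bigr),$$
*where $f$ runs over all torsors under quasi-trivial $K$-tori.*

**Theorem B** ([Z, Theorem 1.1]). *For every connected linear $K$-group $G$, the Brauer–Manin pairing gives an exact sequence*
$$1\to\overline{G(K)}\to G(K_\Omega)\to B_\omega(G)^D\to B(G)^D\to 1 .$$

Zhang also gives an example showing that the torsors in Theorem A are needed. It is independent of the two theorems, and we do not revisit it.

### Previous work

Simply connected groups over these fields were treated by Colliot-Thélène, Gille and Parimala [CGP]. Tori were treated by Colliot-Thélène and Harari [CH] and by Izquierdo [I]. Zhang's proofs build on these papers, and I know of no other proofs of Theorems A and B.

The torsor used in [Z] is constructed from a $K$-point of $Z$. The existence of such a point was studied by Izquierdo and Lucchini Arteche [IL], using gerbes and assuming local points at additional places outside $\Omega$. Gambardella and Linh [GL, Theorem A] recently removed that assumption, using extended types in the derived category.

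### What is new

The theorems are known, and the contribution is a simpler proof. We keep the diagram $Z\leftarrow W\to E$, with $E$ a torsor under a torus, which goes back to Borovoi [B2]. We quote results on tori and simply connected groups that also underlie [Z]. The arguments in between are replaced as follows.

1. **The fibres of $W\to E$.** In [Z], their rational points come from [IL], which relies on nonabelian $H^2$ and its abelianization. Density is a separate argument, which classifies torsors under semisimple groups over $K$ and $K_v$ and then applies a Poitou–Tate sequence. Here existence and density follow together from one equation $\partial a=c$. The Poitou–Tate sequence is replaced by approximating the two entries of a symbol.
2. **The torsor $W$.** It is defined by one Weil restriction, with no rational point, gerbe or derived category. This also gives the existence theorem of [GL].
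3. **The inclusion $\subset$ in Theorem A.** In [Z] this requires computing how a torus action changes Brauer classes. Here it follows from the topological lemma that already proves the other inclusion. Our deduction of Theorem A computes no Brauer group of a variety.
4. **Theorem B.** One central extension identifies the sequence for $G$ with that for a torus. This replaces special coverings of powers of $G$, a flasque resolution, a coflasque resolution and two separate reductions to reductive groups.

No result of [Z], [IL] or [GL] is used.

## 2. Quoted results

Put $\Gamma=\operatorname{Gal}(\bar K/K)$. Fix embeddings $\bar K\subset\bar K_v$, so that $\Gamma_v=\operatorname{Gal}(\bar K_v/K_v)$ is a closed subgroup of $\Gamma$ with fixed field $k_v=\bar K\cap K_v$. The groups $\Gamma$ and $\Gamma_v$ have cohomological dimension at most $2$. The residue field of $K_v$ has cohomological dimension $1$.

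A smooth morphism is open on $K_v$-points, by the implicit function theorem. Consequently $X(k_v)$ is dense in $X(K_v)$ for smooth $X$: take étale coordinates defined over $K$, and note that a point whose coordinates lie in $K$ is algebraic over $K$.

**The pairing.** We use the pairing $\sum_v\operatorname{inv}_v\alpha(x_v)$ only on homogeneous spaces of connected linear groups and on torsors over them under quasi-trivial tori. These have $\mathcal O_v$-points for almost all $v$, by [Se, III.2.4], Hensel's lemma and Hilbert 90. Since $\operatorname{Br}\mathcal O_v=0$, a representative of a class in $B_\omega(X)$ vanishes over almost all $K_v$. So the sum is finite, and $X(K_\Omega)^{B_\omega}$ is closed and functorial in $X$. By the reciprocity law ([CH, Prop. 2.1], [I, Thm. 1.6]) it contains $\overline{X(K)}$.

**Simply connected groups.** Let $N$ be a semisimple simply connected $K$-group with centre $\mu$.

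* **(N1)** $H^1(K,N)=1$.
* **(N2)** The boundary map $H^1(K,N/\mu)\to H^2(K,\mu)$ is surjective.
* **(N3)** $N(K)$ is dense in $N(K_\Omega)$.

See [CGP, Thms. 1.2, 1.4, 2.1, 4.7], and for type (a) also [CH, §10.1] and [HHK, Thm. 5.5]. Finite extensions of $K$ are of the same type as $K$, so (N1) holds over every algebraic extension of $K$, in particular over $k_v$.

Call a linear group $N$ *simply connected* if $N/N^u$ is semisimple and simply connected. Statements (N1) and (N3) extend to such groups, because $N\cong N^u\rtimes N^{ss}$ and $N^u$ is an affine space with trivial $H^1$.

**Tori.** Let $T$ be a $K$-torus and $E$ a $T$-torsor over $K$.

* **(T1)** If $E(K_\Omega)^B\ne\emptyset$, then $E(K)\neq\emptyset$ ([CH, Cor. 8.3], [I, Thm. 4.2]).
* **(T2)** The sequence of Theorem B is exact for $T$ ([CH, Cor. 9.9], [I, Thm. 4.9]).
* **(T3)** The quotient of $B(T)$ by its maximal divisible subgroup is dual to $\ker\bigl(H^1(K,T)\to\prod_vH^1(K_v,T)\bigr)$ ([CH, Thm. 7.2], [I, Thm. 4.8]).

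Here we use the standard identification $\operatorname{Br}_aT=H^2(K,\hat T)$ [Sa, Lemme 6.9]. Statement (T3) is the duality behind (T1). We need it only in Section 6, for quasi-trivial $T$. Together, (T1) and (T2) give
$$\overline{E(K)}=E(K_\Omega)^{B_\omega}.\tag{1}$$

## 3. Two elementary lemmas

Say that $X$ *has weak approximation* if $X(K)$ is nonempty and dense in $X(K_\Omega)$. The first lemma is the standard fibration argument.

**Lemma 1.** *Let $f:X\to Y$ be a smooth morphism whose fibres over $K$-points have weak approximation. Then $\overline{X(K)}=f^{-1}\bigl(\overline{Y(K)}\bigr)$.*

*Proof.* Continuity gives $\subset$. Conversely, suppose $f(x)\in\overline{Y(K)}$, and take open neighbourhoods $U_v$ of $x_v$ at finitely many places. The sets $f(U_v)$ are open, so some $y\in Y(K)$ lies in all of them. The fibre over $y$ meets every $U_v$, so it has a $K$-point lying in every $U_v$. ∎

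Lemma 1 applies to every torsor under a quasi-trivial torus $P$. Indeed, by Hilbert 90 the fibres over $K$-points are isomorphic to $P$, which is open in an affine space. Hilbert 90 also shows that such a torsor is surjective on $K_\Omega$-points.

**Lemma 2.** *For a finite $\Gamma$-module $F$ and a finite set $S\subset\Omega$, the map $H^2(K,F)\to\prod_{v\in S}H^2(K_v,F)$ is surjective.*

*Proof.* For suitable $n$ and a finite Galois extension $L/K$, the module $F$ is a quotient of a finite sum of copies of $(\mathbb Z/n)[\operatorname{Gal}(L/K)]$. The functor $H^2(K_v,-)$ is right exact on finite modules, and $\mathbb Z/n\cong\mu_n$. By Shapiro's lemma it therefore suffices to prove the surjectivity of
$$\operatorname{Br}(L)[n]\to\prod_{w\mid S}\operatorname{Br}(L_w)[n].$$
The residue field $\kappa$ of $L_w$ has trivial Brauer group, so the residue map identifies $\operatorname{Br}(L_w)[n]$ with $\kappa^\times/\kappa^{\times n}$. Hence every local class is a symbol $(u_w,\pi_w)_n$, with $u_w$ a unit and $\pi_w$ a uniformizer. Choose $u,\pi\in L^\times$ close to $u_w,\pi_w$ for all $w\mid S$. Since $L_w^{\times n}$ is open, $(u,\pi)_n$ has the required localizations. ∎

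## 4. The case without characters

**Proposition 3.** *Let $X$ be a homogeneous space of a simply connected $K$-group $N$, with geometric stabilizer $H=H^{ssu}$. Then $X$ has weak approximation. In particular, it has a $K$-point.*

The group extension used below is Springer's [Sp]. Rigidifying it by a pinning is a device from the work of Douai and Borovoi; see [B1].

*Proof.* Let $S\subset\Omega$ be finite, possibly empty, and let $U_v\subset X(K_v)$ be nonempty open sets for $v\in S$. We must find a $K$-point lying in every $U_v$. Choose $y_v\in U_v\cap X(k_v)$.

Identify algebraic groups with their discrete groups of $\bar K$-points. The group $N\rtimes\Gamma$ acts on $X(\bar K)$. Fix $x\in X(\bar K)$ with stabilizer $H$ in $N$. Its stabilizer $\Pi$ in $N\rtimes\Gamma$ is an extension
$$1\to H\to\Pi\to\Gamma\to1 .$$
A *splitting* over a closed subgroup of $\Gamma$ means a continuous homomorphic section over that subgroup. Choose $g_v\in N$ with $g_vy_v=x$. Then $s_v(\sigma)=g_v\sigma g_v^{-1}$ is a splitting over $\Gamma_v$.

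**Claim.** *There is a splitting $s$ over $\Gamma$ whose restriction to $\Gamma_v$ is $H$-conjugate to $s_v$ for every $v\in S$.*

**Step 1: the claim suffices.** Multiplying $g_v$ on the left by an element of $H$, we may assume $s|_{\Gamma_v}=s_v$. By (N1), there is $g\in N$ with $s(\sigma)=g\sigma g^{-1}$ for all $\sigma\in\Gamma$. Since $s(\Gamma)$ fixes $x$, the point $y=g^{-1}x$ is $K$-rational. The element $g_v^{-1}g$ commutes with $\Gamma_v$, so it lies in $N(k_v)$, and it sends $y$ to $y_v$. By (N3), choose $n\in N(K)$ close to $g_v^{-1}g$ for all $v\in S$. Then $ny$ lies in every $U_v$.

**Step 2: the claim modulo $H^u$.** In this step we work in $\Pi/H^u$, an extension of $\Gamma$ by the semisimple group $M=H/H^u$. It acts on $M$ by semilinear automorphisms, so it permutes the pinnings of $M$. The subgroup $M$ acts transitively on the pinnings, with stabilizer its centre $C$. Hence the stabilizer in $\Pi/H^u$ of one pinning is an extension of $\Gamma$ by $C$. It is open, because $x$ and the pinning are defined over a finite extension of $K$.

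Choose a continuous set-theoretic section $\sigma\mapsto e_\sigma$ of this stabilizer. Since $C$ acts trivially on $M$, the rule $\sigma(m)=e_\sigma me_\sigma^{-1}$ is a continuous semilinear action of $\Gamma$. It makes $M$ a $K$-group. We have
$$e_{\sigma\tau}=\eta(\sigma,\tau)\,e_\sigma e_\tau$$
for a $2$-cocycle $\eta$ with values in $C$. Let $\tilde M\to M$, $m\mapsto\bar m$, be the simply connected cover. Write $F$ for its kernel and $\mu$ for the centre of $\tilde M$, so that $C=\mu/F$.

Every continuous section over a closed subgroup of $\Gamma$ has the form $\sigma\mapsto\bar a_\sigma e_\sigma$, for a continuous map $a$ with values in $\tilde M$. It is a splitting exactly when
$$\partial a(\sigma,\tau):=a_\sigma\,\sigma(a_\tau)\,a_{\sigma\tau}^{-1}$$
lifts $\eta$. In that case $\partial a$ is a $2$-cocycle with values in $\mu$. Write $s_v(\sigma)=\bar a_{v,\sigma}e_\sigma$.

Since $H^3(K,F)=0$, the cocycle $\eta$ lifts to a $2$-cocycle $c$ of $\Gamma$ with values in $\mu$. Each $\partial a_v\cdot c^{-1}$ is a $2$-cocycle of $\Gamma_v$ with values in $F$. By Lemma 2, we can multiply $c$ by an $F$-valued cocycle so that all of these become coboundaries in $F$. Multiplying $a_v$ by an $F$-valued cochain, which does not change $s_v$, we obtain
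$$\partial a_v=c|_{\Gamma_v}\qquad(v\in S).$$

By (N2), there is a continuous map $a:\Gamma\to\tilde M$ with $\partial a$ cohomologous to $c$. After multiplying $a$ by a $\mu$-valued cochain, we have
$$\partial a=c .$$
Thus $s(\sigma)=\bar a_\sigma e_\sigma$ is a splitting over $\Gamma$.

It remains to compare $s$ with $s_v$. The action $\sigma*m=a_\sigma\sigma(m)a_\sigma^{-1}$ defines another $K$-form of $\tilde M$. The map $b_\sigma=a_{v,\sigma}a_\sigma^{-1}$ is a $1$-cocycle of $\Gamma_v$ in this form, because $\partial a_v$ and $\partial a$ are equal and central:
$$b_\sigma\,(\sigma*b_\tau)=\bigl(a_{v,\sigma}\,\sigma(a_{v,\tau})\bigr)\bigl(a_\sigma\,\sigma(a_\tau)\bigr)^{-1}=b_{\sigma\tau}.$$
By (N1) over $k_v$, there is $m\in\tilde M$ with $b_\sigma=m\,(\sigma*m)^{-1}$. This says $a_{v,\sigma}=m\,a_\sigma\,\sigma(m)^{-1}$, so $s_v=\bar m\,s\,\bar m^{-1}$ on $\Gamma_v$.

**Step 3: lifting through $H^u$.** Let $H^u=V_0\supset V_1\supset\dots\supset V_r=1$ be the derived series. Its terms are normal in $\Pi$. The quotients $V_i/V_{i+1}$ are $\mathbb Q$-vector spaces, so profinite groups have no higher cohomology with these discrete coefficients.

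Suppose that $s$ satisfies the claim modulo $V_i$. Conjugate the $s_v$ so that they agree with $s$ modulo $V_i$. Since $H^2(\Gamma,V_i/V_{i+1})=0$, we can lift $s$ to a splitting modulo $V_{i+1}$. Since $H^1(\Gamma_v,V_i/V_{i+1})=0$, the restriction of this lift to $\Gamma_v$ is conjugate to $s_v$ modulo $V_{i+1}$. The claim follows by induction. ∎

## 5. Proof of Theorem A

**The inclusion $\subset$.** Let $f:W\to Z$ be any torsor under a quasi-trivial torus. It is surjective on $K_\Omega$-points, so Lemma 1 gives
$$\overline{Z(K)}=f\bigl(\overline{W(K)}\bigr)\subset f\bigl(W(K_\Omega)^{B_\omega}\bigr).\tag{2}$$
It remains to find one torsor for which $\overline{W(K)}=W(K_\Omega)^{B_\omega}$.

**The torsor.** Let $z\in Z(\bar K)$ have stabilizer $H$. The group $H/H^{ssu}$ is a commutative extension of a finite group by a torus, hence diagonalizable. So there is a homomorphism $\chi:H\to\mathbb G_m^r$ with kernel $H^{ssu}$. Choose a finite extension $L/K$ over which $z$ and $\chi$ are defined. Then
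$$Y=(G_L\times\mathbb G_m^r)\big/\{(h,\chi(h)):h\in H\}\longrightarrow Z_L$$
is a $G_L$-equivariant $\mathbb G_m^r$-torsor. Take its Weil restriction and pull back along the canonical map $Z\to R_{L/K}Z_L$:
$$f:\;W=Z\times_{R_{L/K}Z_L}R_{L/K}Y\longrightarrow Z .$$
Over $\bar K$, this is the fibre product over $Z$ of the $[L:K]$ conjugates of $Y$. So $f$ is a $G$-equivariant torsor under the quasi-trivial torus $P=R_{L/K}\mathbb G_m^r$, and $W$ is homogeneous under $G'=G\times P$.

Let $N=G^{ssu}$. It is simply connected and normal in $G'$, and $G'/N$ is a torus. Choose $w\in W(\bar K)$ above $z$. The group $H$ acts on the fibre of $f$ over $z$ through a homomorphism $H\to P_{\bar K}$. This homomorphism kills $H^{ssu}$, which has no characters, and its component on the factor $Y$ is $\chi^{-1}$. Its kernel is therefore exactly $H^{ssu}$. Moreover $H^{ssu}\subset N$, because $G/N$ is a torus. Hence **the stabilizer of $w$ in $N$ is $H^{ssu}$**. Since $N$ is normal in $G'$, all geometric stabilizers of $N$ on $W$ are conjugates of $H^{ssu}$.

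**The quotient by $N$.** Consider
$$q:W\to E=\operatorname{Spec}K[W]^N .$$
Let $J\subset G'_{\bar K}$ be the stabilizer of $w$. Since $G'/N$ is a torus, $NJ$ is normal and $G'_{\bar K}/NJ$ is a torus. Invariants commute with field extension, so over $\bar K$ the map $q$ is the projection $G'/J\to G'/NJ$. Thus $q$ is smooth and its geometric fibres are the $N$-orbits. Also $E$ is homogeneous under the torus $G'/N$, so it is a torsor under a quotient torus.

By Proposition 3, the fibres of $q$ over $K$-points have weak approximation. Functoriality, (1) and Lemma 1 now give
$$W(K_\Omega)^{B_\omega}\subset q^{-1}\bigl(E(K_\Omega)^{B_\omega}\bigr)=q^{-1}\bigl(\overline{E(K)}\bigr)=\overline{W(K)} .$$
So equality holds in (2) for this torsor. ∎

**Remark.** If $W(K_\Omega)^B\neq\emptyset$ for this torsor, then $E(K)\ne\emptyset$ by (T1), and hence $Z(K)\neq\emptyset$ by Proposition 3. This recovers [GL, Theorem A].

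## 6. Proof of Theorem B

Put $Q(G)=B_\omega(G)/B(G)$. A class in $B(G)$ is constant at every place, so it pairs with every point as it does with $1\in G(K)$, that is, trivially. The pairing therefore defines a map
$$\theta_G:G(K_\Omega)\to Q(G)^D .$$
Since $A\mapsto A^D$ is exact, Theorem B says that $\theta_G$ is a surjective homomorphism with kernel $\overline{G(K)}$. We identify this statement with the same statement for a torus.

**A central extension.** We use a $z$-extension in the sense of Langlands and Kottwitz. Let $R$ be the connected centre of $G/G^u$, and let $G^{sc}$ be the simply connected cover of $G^{ss}$. Let $G_1\to G$ be the pullback of the isogeny $G^{sc}\times R\to G/G^u$. Embed its finite central kernel $F$ in a quasi-trivial torus $P$, and put $G'=(G_1\times P)/F$. The preimage $N$ of $G^{sc}$ in $G_1$ embeds in $G'$. We obtain exact sequences
$$1\to P\to G'\xrightarrow{f}G\to1,\qquad 1\to N\to G'\xrightarrow{q}T\to1,$$
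where $N$ is simply connected, $T$ is a torus, and $P\cap N$ is finite.

**Points.** Both $f$ and $q$ are surjective on $K_\Omega$-points. For $f$ this is Hilbert 90. For $q$, the image of $G'(K_v)$ is an open subgroup of $T(K_v)$, and by (N1) it contains the dense subgroup $T(k_v)$. By (N1) and (N3), Lemma 1 applies to $q$ as well as to $f$. Hence
$$f^{-1}\bigl(\overline{G(K)}\bigr)=\overline{G'(K)}=q^{-1}\bigl(\overline{T(K)}\bigr).\tag{3}$$

**Brauer classes.** An exact sequence $1\to A_1\to A_2\to A_3\to1$ of connected linear groups in characteristic $0$ gives an exact sequence
$$\operatorname{Pic}A_1\to\operatorname{Br}_aA_3\to\operatorname{Br}_aA_2\to\operatorname{Br}_aA_1$$
[Sa, Prop. 6.10 and Cor. 6.11]. We have $\operatorname{Pic}P=\operatorname{Pic}N=\operatorname{Br}_aN=0$, by [Sa, Lemme 6.9] and because $N$ is the product of $G^{sc}$ and an affine space. So, over $K$ and over each $K_v$, the map $q^*:\operatorname{Br}_aT\to\operatorname{Br}_aG'$ is an isomorphism, and
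$$0\to\operatorname{Br}_aG\xrightarrow{f^*}\operatorname{Br}_aG'\to\operatorname{Br}_aP\tag{4}$$
is exact. It follows that $q^*:Q(T)\to Q(G')$ is bijective and that $f^*:Q(G)\to Q(G')$ is injective.

We show that $f^*:Q(G)\to Q(G')$ is also surjective. Since $P$ has weak approximation, (T2) gives $B_\omega(P)=B(P)$. Since $H^1(K,P)=0$, this group is divisible by (T3). The map $P\to T$ has finite kernel, so Maschke's theorem, applied to character groups, gives a homomorphism $\rho:G'\to T\to P$ that restricts to the $n$-th power map on $P$ for some $n\ge1$.

Given $\alpha\in B_\omega(G')$, write $\alpha|_P=n\beta$ with $\beta\in B(P)$. Then $\alpha-\rho^*\beta$ restricts to zero in $\operatorname{Br}_aP=H^2(K,\hat P)$. By (4) over $K$ and over the $K_v$, it comes from $B_\omega(G)$. As $\rho^*\beta\in B(G')$, this proves surjectivity.

**Conclusion.** Under the identifications $Q(G)\cong Q(G')\cong Q(T)$, functoriality of the pairing gives
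$$\theta_G\circ f=\theta_T\circ q .$$
By (T2) and (3), the right side is a surjective homomorphism with kernel $f^{-1}\bigl(\overline{G(K)}\bigr)$. Since $f$ is surjective on $K_\Omega$-points, $\theta_G$ is a surjective homomorphism with kernel $\overline{G(K)}$. ∎
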